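\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Stabilization via almost purity]{Test ideals in mixed characteristic:\\ stabilization via almost purity}
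\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a variety over a DVR of mixed characteristic. Bhatt, Ma, Patakfalvi, Schwede, Tucker, Waldron and Witaszek used the $p$-adic Riemann--Hilbert functor to show that its $p$-perturbed test ideal is computed by one alteration, commutes with localization and completion, and becomes the multiplier ideal on inverting $p$. We give a short proof from almost purity, de Jong's semistable alterations, and a proposition of Tate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
One can measure the singularities of a variety $X$ by asking which sections of $\omega_X$ are traces from every alteration. In characteristic zero the answer is the Grauert--Riemenschneider sheaf, and in characteristic $p$ it is the parameter test module \cite{Smi94,BST15}. In both cases one alteration already gives the answer. The mixed characteristic theory grew out of Andr\'e's proof of the direct summand conjecture \cite{And18} and was first developed over complete local rings \cite{MS21,BMP23}. To make it a theory of sheaves, one has to control an infinite intersection.

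\subsection{The motivating question}
Let $(V,\varpi)$ be a DVR of mixed characteristic $(0,p)$ with fraction field $K$. A \emph{$V$-variety} is an integral separated scheme $X$, flat and of finite type over $V$. We take alterations $f\colon Z\to X$ to be normal, with $K(Z)$ inside a fixed algebraic closure of $K(X)$; these are cofinal among all alterations. For rational $\epsilon\geq0$ and $Z$ with $p^\epsilon\in\cO_Z$, put
\[
\tau_Z^\epsilon:=\Tr_{Z/X}\big(f_*\,p^\epsilon\omega_Z\big)\subseteq\omega_X,\qquad \tau_Z:=\tau_Z^0 .
\]
Whenever we write $\tau_Z^\epsilon$, it is understood that $p^\epsilon\in\cO_Z$. This sheaf does not depend on the choice of the root, and it shrinks as $Z$ or $\epsilon$ grows.

\begin{question}
Is $\tau_Z^\epsilon$ independent of $Z$ once $Z$ is large enough?
\end{question}

For small positive $\epsilon$, the answer is yes by the main theorem of \cite{BMP24}. That proof, the only one we know of, uses the Riemann--Hilbert functor of Bhatt and Lurie (see \cite{Bha25}) with its duality and exactness theorems. It also uses perverse $t$-structures on \'etale and almost coherent sheaves, results of \cite{Bha20} on absolute integral closures, and a descent from a perfectoid base to $V$. Our purpose is to give a proof that needs none of these.

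\subsection{The main result}

\begin{theoremA}[{\cite[Theorem A]{BMP24}}]
Let $X$ be a $V$-variety. There are a coherent subsheaf $\tau=\tau^a_{\rm alt}(\omega_X)\subseteq\omega_X$ and a number $\epsilon_0>0$ such that the following hold for every rational $0<\epsilon\leq\epsilon_0$.
\begin{enumerate}
\item[(a)] $\tau_Z^\epsilon=\tau$ for all sufficiently large $Z$. In particular $\tau=\bigcap_Z\tau_Z^\epsilon$.
\item[(b)] $\tau|_U=\tau^a_{\rm alt}(\omega_U)$ for every nonempty open $U\subseteq X$.
\item[(c)] $\tau[1/p]=\mu_*\omega_{\widetilde X}$, where $\mu\colon\widetilde X\to X[1/p]$ is a resolution.
\item[(d)] If $X$ is normal and $x\in X$, then $\tau\otimes\widehat\cO_{X,x}=\bigcap_{Z'}\tau^\epsilon_{Z'}$, where $Z'$ runs over the alterations of $\Spec\widehat\cO_{X,x}$.
\end{enumerate}
\end{theoremA}

For $X=\Spec R$ normal and Gorenstein, twisting by $\omega_R^{-1}$ gives the statement for the ideal $\tau^a_{\rm alt}(R)$ as it appears in \cite{BMP24}, and the sheaf in (c) becomes the multiplier ideal. We do not assume that $V$ is complete or that its residue field is perfect.

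\subsection{Idea of the proof}
We reduce to the case where $X$ is finite over a torus. By duality, we must understand the local cohomology classes that die on some alteration, and kill all of them, up to $p^\delta$, on a single one. Let $\cU_X$ be a Zariski open subset of the rigid generic fibre of $X$ that is finite \'etale over a hypersurface complement in the torus. There are three steps.
\begin{enumerate}
\item A class that dies on any alteration almost dies in the $\cO^+$-cohomology of $\cU_X$ (Proposition~\ref{prop:detect}). The reason is that, over the perfectoid torus, bounded functions on $\cU_X$ behave like a free module.
\item Choose a semistable alteration $(Y,D)$ with $Y\setminus D$ lying over this open set. The $\cO^+$-cohomology of $Y\setminus D$ is locally the cohomology of $\bZ_p^d$ acting on monomials. Modulo $p^r$, its difference from $\cO_Y$ is killed, up to $p^\delta$, by extracting roots of the coordinates (Proposition~\ref{prop:kill}).
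\item That difference consists of nonzero Tate twists and bounded torsion. By Tate's estimate, one value of $r$ is therefore enough (Proposition~\ref{prop:bound}).
\end{enumerate}

Several of the ideas come from earlier work. From \cite{BMP24} we keep the plan of comparing all alterations with the cohomology of one dense open set; step (1) is the counterpart of Theorem C there. The two Noetherian arguments in the final proof are also adapted from that paper. Section~\ref{sec:torus} is modeled on Bhatt's proof of the direct summand theorem \cite{Bha18}, which builds on work of Andr\'e and Scholze; compare also the use of discriminants in \cite{CLM26}. The eigenspace computation in Section~\ref{sec:semistable} is Faltings' \cite{Fal88}, see also \cite[\S3]{CK19}. Shao \cite{Sha26} compares Kummer \'etale cohomology with the cohomology of a normal crossings complement, and Lemma~\ref{lem:local}(a) is a local statement of that kind, for which we claim no novelty. Killing a complex one cohomology sheaf at a time along a tower of covers follows \cite{Bha12,Bei12}. Step (3) is the argument that splits the Hodge--Tate filtration.

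\section{Preliminaries}

\subsection{Alterations and duality}
We use three standard facts.
\begin{enumerate}
\item[(A1)] An alteration of an open subscheme or of a local scheme of $X$ extends to an alteration of $X$, by spreading out and Nagata compactification. Hence part (a) of Theorem A passes to open subsets, can be checked on a finite open cover, and implies (b). It also passes from the normalization of $X$ to $X$, by taking the trace.
\item[(A2)] If $Z$ dominates $Y$ and $Y[1/p]$ is smooth, then $\tau_Z^\epsilon[1/p]=\tau_Y[1/p]$. Indeed, pulling back top forms and dividing by the degree splits $\Tr_{Z/Y}$ over $Y[1/p]$. Hence (a) implies (c).
\item[(A3)] Let $(S,\n)$ be an excellent local domain of dimension $n$ with a dualizing complex. Matlis duality pairs $\omega_S\otimes\widehat S$ with $H^n_\n(S)$, and $M\mapsto M^\perp$ is an inclusion-reversing bijection on submodules. By Grothendieck duality, $\eta\in(\tau_Z^\epsilon)^\perp$ if and only if $p^\epsilon\eta$ \emph{dies on $Z$}, that is, vanishes in $H^n_\n\RG(Z,\cO_Z)$.
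\end{enumerate}

The next lemma is essentially \cite[Proposition 4.29]{BMP23}. We include a proof.

\begin{lemma}\label{lem:completion}
Let $S$ be a local ring of a normal $V$-variety. Then $\bigcap_Z(\tau_Z^\epsilon\otimes\widehat S)=\bigcap_{Z'}\tau_{Z'}^\epsilon$, where $Z$ and $Z'$ run over the alterations of $\Spec S$ and of $\Spec\widehat S$.
\end{lemma}

\begin{proof}
Fix $\eta\in H^n_\n(S)=H^n_\n(\widehat S)$. Call an $S$-algebra $S'$ \emph{good} if $p^\epsilon\eta$ dies on some proper, surjective, finitely presented $S'$-scheme carrying a root $p^\epsilon$. An algebra over a good algebra is good, and a good filtered colimit has a good term. If $S'$ is an excellent domain, the scheme can be taken to be an alteration: normalize the closure of a closed point of its generic fibre. By (A3), it thus suffices to show that $S$ is good if $\widehat S$ is.

By Popescu's theorem \cite[Tag 07GC]{Sta}, $\widehat S$ is a filtered colimit of smooth algebras over the henselization $S^h$. Each has a point over the residue field, and so maps to $S^h$. Hence $S^h$ is good, and so is some local essentially \'etale $S$-algebra. The latter maps to $S_{1,\mathfrak q}$, where $S_1$ is the normalization of $S$ in a finite Galois extension and $\mathfrak q$ is a maximal ideal. The maximal ideals of $S_1$ are conjugate, so all the $S_{1,\mathfrak q}$ are good. By (A1), one alteration $Z$ of $S_1$ works for every $\mathfrak q$. Since $H^n_\n\RG(Z,\cO_Z)$ is the direct sum of its localizations at the $\mathfrak q$, the ring $S$ is good.
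\end{proof}

\subsection{Perfectoid rings and almost mathematics}
Until the final proof, $V$ is complete and $C$ is the completion of $\overline K$. An element or module is \emph{almost zero} if it is killed by the maximal ideal $\m_C\subset\cO_C$. An inverse system $\{M_n\}$ is \emph{almost-pro-zero} if, for all $m$ and $\delta>0$, some transition map $M_n\to M_m$ is killed by $p^\delta$. Such a system is pro-isomorphic to its $p^\delta$-torsion for every $\delta$, so its $\lim$ and $\lim^1$ are almost zero \cite[\S3]{Bha18}.

Let $P$ be the ring of power-bounded elements of a perfectoid $C$-algebra, and let $\cW=\Spa(P[1/p],P)$. If $g\in P$ has compatible $p$-power roots, we write $P\{p^n/g\}$ for the subring $P[(p^n/g)^{1/p^\infty}]$ of $P[1/g]$. We need the following foundational results, in which $r\geq1$ is any integer.
\begin{enumerate}
\item[(P1)] For such $g$, the map $P\{p^n/g\}\to\cO^+_\cW(\{|g|\geq|p^n|\})$ is an almost isomorphism modulo $p^r$ \cite[Lemma 6.4]{Sch12}.
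\item[(P2)] For any $g\in P$ and $n\geq 0$, there is $g'\in P$ with compatible $p$-power roots such that $|g-g'|\leq|p|^{1/2}\max(|g|,|p^n|)$ on $\cW$ \cite[Corollary 6.7]{Sch12}. Thus $g'\equiv g$ modulo $p^{1/2}$, and $\{|g'|\geq|p^m|\}=\{|g|\geq|p^m|\}$ for $m\leq n$.
\item[(P3)] The functor $\cO^+(-)/p^r$ takes fibre products of affinoid perfectoid spaces to tensor products, up to almost isomorphism \cite[proof of Proposition 6.18]{Sch12}.
\item[(P4)] (Almost purity.) If $\cW'\to\cW$ is finite \'etale, then $\cW'$ is affinoid perfectoid and $\cO^+(\cW')$ is almost finite \'etale over $P$ \cite[Theorem 7.9]{Sch12}. In particular, multiplication by any $p^\delta$ with $\delta>0$ on $\cO^+(\cW')$ factors through a finite free $P$-module. If $\cW'\to\cW$ is surjective, then $\cO^+(\cW')$ is almost faithfully flat over $P$.
\item[(P5)] If $\cW$ is an affinoid perfectoid object in the pro-\'etale site of a rigid space, then $P/p^r\to\RG(\cW,\cO^+/p^r)$ is an almost isomorphism \cite[Lemma 4.10]{Sch13}.
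\end{enumerate}

We use the perfectoid Riemann extension theorem in the following form, a variant of \cite[Theorem 4.2]{Bha18}.

\begin{lemma}\label{lem:riemann}
Let $g\in P$ have compatible $p$-power roots and be a nonzerodivisor on $P/p$. Let $\delta\in\bZ[1/p]$ be positive, $m\geq0$, and $(n-m)\delta\geq r$. Then the natural map to $P[1/g]/p^r$ induces a map $\rho$ as below, and the composite
\[
P\{p^n/g\}/p^r\xrightarrow{\ \rho\ }(g^{-\delta}P)/p^r\xrightarrow{\ p^{m\delta}\ }P\{p^m/g\}/p^r
\]
is $p^{m\delta}$ times the natural map.
\end{lemma}

\begin{proof}
The module $(g^{-\delta}P)/p^r$ injects into $P[1/g]/p^r$, and $P\{p^n/g\}$ is spanned over $P$ by the elements $(p^n/g)^a$. If $a\leq\delta$, this element lies in $g^{-\delta}P$ and both assertions are clear for it. If $a>\delta$, it equals $p^{(n-m)a}(p^m/g)^a$, which vanishes both in $P[1/g]/p^r$ and in $P\{p^m/g\}/p^r$.
\end{proof}

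\subsection{Tate's estimate}

\begin{lemma}\label{lem:tate}
Every finite extension of $K$ lies in a complete subfield $L\subset C$ with the following property. For $i\neq0$ and $j\geq0$, the group $H^j(\Gal(\overline L/L),\cO_C/p^r(i))$ is killed by a power of $p$ independent of $r$.
\end{lemma}

\begin{proof}
Adjoin $\mu_{2p}$, pass to a maximal algebraic extension with the same value group, and complete. The resulting field $L$ is discretely valued with algebraically closed residue field. So $L_\infty=L(\mu_{p^\infty})$ is a totally ramified $\bZ_p$-extension; let $\sigma$ be a topological generator of its group. By almost purity for the perfectoid field $\widehat L_\infty$, the map $\cO_{L_\infty}/p^r\to\RG(\Gal(\overline L/L_\infty),\cO_C/p^r)$ is an almost isomorphism. It remains to bound the kernel and cokernel of $\sigma-\lambda$ on $\cO_{L_\infty}/p^r$, where $\lambda=\chi_{\rm cyc}(\sigma)^{-i}$. This is a $1$-unit and not a root of unity, so $\sigma-\lambda$ has a bounded inverse on $\widehat L_\infty$ by \cite[\S3.1, Proposition 7]{Tat67}. Any power of $p$ that makes the inverse integral kills the kernel and the cokernel.
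\end{proof}

\section{Singularities over the perfectoid torus}\label{sec:torus}

\begin{setting}\label{set:torus}
Let $V$ be complete and $A=V[T_1^{\pm1},\dots,T_d^{\pm1}]$. Let $A\subseteq R$ be a finite extension with $R$ a normal domain, and put $X=\Spec R$. Fix $g\in A\setminus\varpi A$ such that $R[1/pg]$ is \'etale over $A$.
\end{setting}

\begin{notation}
For an alteration $Z$ of $X$, let $K_Z$ be the algebraic closure of $K$ in $K(Z)$, let $V_Z$ be its valuation ring, and put $\overline Z=Z\otimes_{V_Z}\cO_C$. A \emph{pair} $(Z,D)$ is an alteration with a closed subset $D\subsetneq Z$ containing the special fibre. It is \emph{dominated} by $(Z',D')$ if $Z'$ dominates $Z$ and $D'$ contains the preimage of $D$.

We write $\cU_Z$ for the complement of $D$ in the rigid generic fibre of the $p$-adic completion of $\overline Z$. For a complete field $K_Z\subseteq L\subseteq C$, the same construction with $\cO_L$ in place of $\cO_C$ gives $\cU_{Z,L}$. These spaces are functorial in the pair. Specialization gives a map $\nu$ to $Z$ from their pro-\'etale sites, ringed by $\cO^+$. We regard $X$ as a pair with $D=\{pg=0\}$.
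\end{notation}

\begin{notation}
Each maximal ideal of $A$ containing $p$ can be written as $\m=(\varpi,f_1,\dots,f_d)$. The letter $N$ always denotes one of the modules $N_{r,s}=A/(p^r,f_1^s,\dots,f_d^s)$. For schemes and rigid spaces over $A$ respectively, put
\[
H^i(Z;N)=H^i\big(\RG(Z,\cO_Z/p^r)\otimes^{\mathbf L}_{A/p^r}N\big),\qquad
H^i(\cU;N)=H^i\big(\RG(\cU,\cO^+/p^r)\otimes^{\mathbf L}_{A/p^r}N\big).
\]
Equivalently, one applies $-\otimes^{\mathbf L}_AN$ to the cohomology of $\cO_Z$ or $\cO^+$. The functor $-\otimes^{\mathbf L}_{A/p^r}N$ is given by a Koszul complex in degrees $[-d,0]$, so it commutes with derived limits. With the usual transition maps,
\[
\varinjlim_{r,s}H^0(Z;N_{r,s})=H^{d+1}_\m\RG(Z,\cO_Z).
\]
A class in $H^{d+1}_\m(R)$ killed by $p^r$ comes from $H^d_\m(R/p^r)$, and so from $R\otimes_AN_{r,s}$ for some $s$. By faithful flatness, $H^0(Z;N)$ injects into $H^0(\overline Z;N)=H^0(Z;N)\otimes_{V_Z}\cO_C$.
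\end{notation}

Let $P=\cO_C\langle T_1^{\pm1/p^\infty},\dots,T_d^{\pm1/p^\infty}\rangle$, and let $\cU_\infty$ be the pullback of $\cU_X$ to the perfectoid torus $\Spa(P[1/p],P)$. It is the increasing union of the loci $\cW_n$ where $|g|\geq|p^n|$. Each $\cW_n$ is finite \'etale over the corresponding rational subset of the perfectoid torus. Write $P_n\to M_n$ for the rings $\cO^+$ of that rational subset and of $\cW_n$.

\begin{lemma}\label{lem:free}
Given $m$, $r$ and $\gamma>0$, there is $n\geq m$ such that $p^\gamma$ times the restriction $M_n/p^r\to M_m/p^r$ factors, $P$-linearly, through a finite free $P/p^r$-module.
\end{lemma}

\begin{proof}
Choose $\delta=p^{-e}$ with $m\delta<\gamma/3$, then $n$ with $(n-m)\delta\geq r$, and then $g'$ as in (P2). The element $g'$ has Gauss norm $1$, so it is a nonzerodivisor on $P/p$. By (P1) and Lemma~\ref{lem:riemann}, $p^{2\gamma/3}$ times the restriction $P_n/p^r\to P_m/p^r$ factors through $(g'^{-\delta}P)/p^r\cong P/p^r$. By (P4), multiplication by $p^{\gamma/3}$ factors as $M_n\to P_n^{\oplus k}\to M_n$. Since $M_m$ is a $P_m$-module, the composite $P_n^{\oplus k}\to M_n\to M_m$ factors through $P_m^{\oplus k}$. Now combine the two factorizations.
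\end{proof}

\begin{lemma}\label{lem:descent}
For every $N$ the following hold.
\begin{enumerate}
\item[(a)] $H^{-1}(\cU_X;N)$ is almost zero.
\item[(b)] The kernel of $H^0(\cU_X;N)\to\lim_nH^0(\cW_n;N)$ is almost zero.
\item[(c)] The kernel of $H^0(\cU_{X,L};N)\to H^0(\cU_X;N)$ is killed by $p^{d+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P5), $H^b(\cW_n;N)$ is almost $\operatorname{Tor}^{A/p^r}_{-b}(M_n/p^r,N)$. Since $P/p^r$ is flat over $A/p^r$, Lemma~\ref{lem:free} shows that this system is almost-pro-zero for $b<0$.

The map $\cU_\infty\to\cU_{X,L}$ is a pro-\'etale torsor under a profinite group $\Pi$. Replacing $\cW_n$ by $\cW_n\times\Pi^a$ replaces the system $M_n/p^r$ by a direct sum of copies of itself. The Milnor sequence therefore shows that $H^b(\cU_\infty\times\Pi^a;N)$ is almost zero for $b<0$, and that $H^0(\cU_\infty;N)\to\lim_nH^0(\cW_n;N)$ has almost zero kernel. Consider the \v Cech spectral sequence
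\[
E_1^{a,b}=H^b(\cU_\infty\times\Pi^a;N)\Longrightarrow H^{a+b}(\cU_{X,L};N),\qquad a\geq0,\ b\geq-d.
\]
It shows that $H^{-1}(\cU_{X,L};N)$ and the kernel of $H^0(\cU_{X,L};N)\to\lim_nH^0(\cW_n;N)$ have filtrations with at most $d+1$ graded pieces, each a subquotient of an almost zero module. Such subquotients are killed by $p$, which gives (c). For $L=C$ everything is $\cO_C$-linear, which gives (a) and (b).
\end{proof}

\begin{proposition}\label{prop:detect}
Let $\eta\in R\otimes_AN_{r,s}$. Suppose that $p^\epsilon\eta$ vanishes in $H^{d+1}_\m\RG(Z,\cO_Z)$ for some alteration $Z$. Then, after increasing $s$, the class $p^\epsilon\eta$ is almost zero in $H^0(\cU_X;N_{r,s})$.
\end{proposition}

\begin{proof}
After increasing $s$, the class $p^\epsilon\eta$ vanishes in $H^0(Z;N_{r',s})$ for some $r'>r$. The exact sequence $0\to N_{r,s}\to N_{r',s}\to N_{r'-r,s}\to0$ and Lemma~\ref{lem:descent}(a) allow us to replace $r$ by $r'$. So assume that $p^\epsilon\eta=0$ in $H^0(Z;N)$. Let $\xi_n\in M_n\otimes_AN$ be the image of $p^\epsilon\eta$. By Lemma~\ref{lem:descent}(b), it suffices to show that each $\xi_n$ is almost zero.

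Choose $h\in V[T_1,\dots,T_d]$, not divisible by $\varpi$, such that $Z\to X$ is finite \'etale away from $\{pgh=0\}$, and make $Z$ a pair using this locus. Then $\cU_Z\to\cU_X\cap\{h\neq0\}$ is finite \'etale. It is surjective because $X[1/pgh]\otimes_{K_X}C$ is connected.

For $e\geq1$ put $l=rp^e$. Apply (P2) to $h$ and $l$ to obtain $h_e\in P$, and put $u_e=h_e^{1/p^e}$. Our class vanishes on a finite \'etale cover of $\cW_n\cap\{|h|\geq|p^l|\}$. By (P4) and (P5), it is almost zero on that affinoid perfectoid itself. By (P1) and (P3), this says that $\xi_n$ is almost zero in
\[
P\{p^l/h_e\}\otimes_PM_n\otimes_AN .
\]
Lemma~\ref{lem:riemann}, with $m=0$ and $\delta=p^{-e}$, gives a $P$-linear map $u_e\rho\colon P\{p^l/h_e\}/p^r\to P/p^r$ sending $1$ to $u_e$. Hence $u_e\xi_n$ is almost zero for all $e$ and $n$.

\begin{claim}
An element $y\in P\otimes_AN$ killed by every $u_e$ is zero.
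\end{claim}

For some $k$ we have $y\in P'\otimes_AN$, where $P'=(\cO_C/p^r)[T_1^{\pm1/p^k},\dots,T_d^{\pm1/p^k}]$. The ring $P/p^r$ is free over $P'$ on the monomials with exponents in $[0,p^{-k})$. So each coordinate of $u_e$ in this basis kills $y$. Modulo $\m_C$, the element $u_e$ is the $p^e$-th root of the nonzero polynomial $\overline h$. If $p^{e-k}>\deg h$, all exponents of this root lie in $[0,p^{-k})$. Then some coordinate of $u_e$ is a nonzero constant modulo the nil ideal $\m_CP'$, and so is a unit. This proves the claim.

Now fix $m$ and $\gamma>0$, and take $M_n/p^r\to(P/p^r)^{\oplus k}\to M_m/p^r$ as in Lemma~\ref{lem:free}. The image of $\m_C\xi_n$ in $(P\otimes_AN)^{\oplus k}$ is killed by every $u_e$, so it vanishes. Thus $p^\gamma\xi_m$ is almost zero for every $\gamma>0$, as required.
\end{proof}

\section{Semistable alterations}\label{sec:semistable}

We remain in Setting~\ref{set:torus}. Call a pair $(Y,D)$ \emph{semistable} if $Y[1/p]$ is smooth and the special fibre is covered by \emph{charts}. A chart is an affine open $\Spec B\subseteq Y$ that is \'etale over
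\[
V_Y[t_0,\dots,t_d]/(t_0\cdots t_q-\varpi_Y)
\]
for some $0\leq q\leq d$ and on which $D=\{t_0\cdots t_d=0\}$; here $\varpi_Y$ is a uniformizer of $V_Y$. An affine open subset of a chart is a chart. By de Jong's theorem \cite[6.4 and Theorem 6.5]{dJ96}, every pair is dominated by a semistable pair. (Coordinates not needed to describe $D$ are chosen to be units.) Throughout this section $(Y,D)$ is semistable.

\subsection{The local computation}
Fix a chart, let $\cU_B\subseteq\cU_Y$ be the part lying over it, and put $t=t_{q+1}\cdots t_d$. Choose compatible roots $\varpi_Y^{1/p^k}\in\cO_C$ and define
\[
B_k^\square=\cO_C[t_0^{1/p^k},\dots,t_d^{1/p^k}]/\big((t_0\cdots t_q)^{1/p^k}-\varpi_Y^{1/p^k}\big),\qquad
B_k=(B\otimes_{V_Y}\cO_C)\otimes_{B_0^\square}B_k^\square .
\]
Let $B_\infty^\square$ and $B_\infty$ be the colimits. The monomials $\prod t_j^{a_j}$ with $a_j\in\bZ[1/p]_{\geq0}$ and $\min(a_0,\dots,a_q)=0$ form an $\cO_C$-basis of $B_\infty^\square$, and $B_\infty$ is \'etale over $B_\infty^\square$. It follows that Frobenius $B_\infty/p^{1/p}\to B_\infty/p$ is bijective, that $B_\infty/\m_C$ is reduced, and that $t$ is a nonzerodivisor on $B_\infty/p$. In particular $\widehat B_\infty$ is the ring of power-bounded elements of a perfectoid algebra.

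The group $G=\bZ_p(1)^d$ acts on the roots of $t_1,\dots,t_d$, and over $\cU_B$ the $B_k$ form a pro-\'etale $G$-torsor. On a basis monomial, $G$ acts through the character
\[
(a_1-a_0,\dots,a_q-a_0,a_{q+1},\dots,a_d)\in(\bZ[1/p]/\bZ)^d .
\]
So $B_k\subseteq B_\infty$ is the sum of the eigenspaces for characters of order at most $p^k$. For $e\geq1$ we have
\begin{equation}\label{eq:small}
\zeta_{p^e}-1\ \text{ kills }\ H^*\big(G,(B_\infty/B_{e-1})/p^r\big)\ \text{ and }\ H^*\big(G,(t^{-1/p^e}B_\infty/B_\infty)/p^r\big).
\end{equation}
Indeed, both modules involve only characters of order at least $p^e$; for the second, each monomial has an exponent $a_j\in[-p^{-e},0)$ with $j>q$. On such an eigenspace some $\sigma\in G$ acts by $\zeta_{p^e}$, while $\sigma$ acts trivially on cohomology. The valuation of $\zeta_{p^e}-1$ tends to zero, so \eqref{eq:small} trades a small pole along $D$ for a small power of $p$.

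\begin{lemma}\label{lem:local}
Let $K_Y\subseteq L\subseteq C$ be a complete field and $\Delta=\Gal(\overline L/L)$.
\begin{enumerate}
\item[(a)] The natural map $\RG(G,B_\infty/p^r)\to\RG(\cU_B,\cO^+/p^r)$ is an almost isomorphism.
\item[(b)] The $i$-th cohomology of the cone of $\RG(G\rtimes\Delta,B_\infty/p^r)\to\RG(\cU_{B,L},\cO^+/p^r)$ is killed by a power of $p$ depending only on $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\cU_B$ is the increasing union of the affinoids $\cU_n=\{|t|\geq|p^n|\}$. Over $\cU_n$ the $G$-torsor is affinoid perfectoid. By (P1), (P5) and the Cartan--Leray spectral sequence, $H^i(\cU_n,\cO^+/p^r)$ is almost the target of
\[
\alpha_n\colon H^i(G,B_\infty/p^r)\to H^i\big(G,\widehat B_\infty\{p^n/t\}/p^r\big).
\]
Let $\delta=p^{-e}$ and $(n-m)\delta\geq r$. The maps of Lemma~\ref{lem:riemann} for $t$ are $G$-equivariant. The composite $\rho\alpha_n$ is induced by $B_\infty\subseteq t^{-\delta}B_\infty$, whose cokernel is $p$-torsion free. By \eqref{eq:small}, the kernel and cokernel of $\rho\alpha_n$ are killed by $\zeta_{p^e}-1$. Hence so is $\ker\alpha_n$. For $y$ in the target of $\alpha_n$, we can write $(\zeta_{p^e}-1)\rho(y)=\rho\alpha_n(x)$, and Lemma~\ref{lem:riemann} gives
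\[
p^{m\delta}(\zeta_{p^e}-1)\,y|_{\cU_m}=p^{m\delta}\alpha_m(x).
\]
Letting $e$ grow with $m$ fixed, we see that $\{\ker\alpha_n\}$ and $\{\coker\alpha_n\}$ are almost-pro-zero.

Thus the cones of $\RG(G,B_\infty/p^r)\to\RG(\cU_n,\cO^+/p^r)$ have almost-pro-zero cohomology, and applying $R\lim$ gives (a). By Hochschild--Serre, the cone in (b) is obtained from these cones by applying $\RG(\Delta,-)$ and then $R\lim$. Their cohomology lies in degrees $\geq-1$ and is pro-isomorphic to its $p$-torsion, so (b) follows.
\end{proof}

\subsection{One alteration modulo $p^r$}

\begin{proposition}\label{prop:kill}
Given $r$ and $\delta>0$, there is an alteration $Z\to Y$ with the following property. For all $\m$ and $s$, if $\eta\in H^0(\overline Y;N_{r,s})$ vanishes in $H^0(\cU_Y;N_{r,s})$, then $p^\delta\eta$ vanishes in $H^0(\overline Z;N_{r,s})$.
\end{proposition}

\begin{proof}
Let $\cQ_Y$ be the cone of $\cO_Y\otimes_{V_Y}\cO_C/p^r\to R\nu_*(\cO^+/p^r)$. We form it in the derived $\infty$-category of sheaves of $A\otimes_V\cO_C/p^r$-modules on $Y$, so that it is functorial in the pair. It lies in degrees $\geq-1$ and is supported on the special fibre. Put $\gamma=\delta/(d+1)$.

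\begin{claim}
There is a semistable pair $(Y',D')$ dominating $(Y,D)$, via $\pi\colon Y'\to Y$, such that $p^\gamma$ times the pullback $\pi^{-1}\cQ_Y\to\cQ_{Y'}$ is zero on all cohomology sheaves.
\end{claim}

Choose $e$ such that $\zeta_{p^e}-1$ divides $p^{\gamma/2}$, and put $k=e+r$. Cover the special fibre by finitely many charts. Choose $(Y',D')$ so that $K(Y')$ contains all $p^k$-th roots of their coordinates. Let $\Spec B$ be any affine open subset of one of these charts. Since $Y'$ is normal, the part of $\overline{Y'}$ over $\Spec B$ maps to $\Spec B_k$. So the part of $\cU_{Y'}$ over $\cU_B$ lifts to level $k$ of the $G$-torsor.

By Lemma~\ref{lem:local}(a), the sheaf $\mathcal H^{-1}\cQ_Y$ is almost zero. For $i\geq0$, a section of $\mathcal H^i\cQ_Y$ is locally represented by some $y\in H^i(\cU_B,\cO^+/p^r)$. By Lemma~\ref{lem:local}(a) and \eqref{eq:small}, the class $p^\gamma y$ comes from $H^i(G,B_e/p^r)$.

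If $i=0$, this class is an element of $B_e/p^r$. It pulls back to a section of $\cO_{Y'}\otimes_{V_{Y'}}\cO_C/p^r$, and so to zero in $\mathcal H^0\cQ_{Y'}$. If $i>0$, its pullback factors through the restriction
\[
H^i(p^eG,B_e/p^r)\to H^i(p^kG,B_e/p^r).
\]
Both groups act trivially on $B_e$. So the source is $\operatorname{Hom}(\bigwedge^i(p^eG),B_e/p^r)$, the target is the same with $p^kG$, and the restriction is zero because $k-e=r$. This proves the claim.

Apply the claim $d+1$ times in succession, and let $\pi\colon Z\to Y$ be the composite. A map out of a complex in degrees $\leq n$ that is zero on $\mathcal H^n$ factors through the truncation of its target in degrees $\leq n-1$. The truncation $\cQ_Y^{\leq d-1}$ lives in the $d+1$ degrees $-1,\dots,d-1$. Therefore $p^\delta$ times the pullback $\pi^{-1}\cQ_Y^{\leq d-1}\to\cQ_Z$ is zero.

Finally, $\eta$ is the boundary of a class $\xi\in H^{-1}\big(\RG(Y,\cQ_Y)\otimes^{\mathbf L}_{A/p^r}N\big)$. The complex $\RG(Y,\cQ_Y^{\geq d})\otimes^{\mathbf L}_{A/p^r}N$ lies in degrees $\geq0$, so $\xi$ comes from $\cQ_Y^{\leq d-1}$. Hence $p^\delta\xi$ pulls back to zero on $Z$, and so does its boundary $p^\delta\eta$.
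\end{proof}

\subsection{A bound independent of $r$}

\begin{proposition}\label{prop:bound}
Let $L\supseteq K_Y$ be as in Lemma~\ref{lem:tate}. There is an integer $c$ such that, for all $\m$, $r$ and $s$, the kernel of $H^0(Y;N_{r,s})\to H^0(\cU_{Y,L};N_{r,s})$ is killed by $p^c$.
\end{proposition}

\begin{proof}
Call a complex \emph{negligible} if its cohomology in each degree is killed by a power of $p$ independent of $r$ and of the chart. Put $\Delta=\Gal(\overline L/L)$ and $\Lambda=\RG(\Delta,\cO_C/p^r)$. Pullback from $\Spa(L,\cO_L)$ gives a map
\[
\phi\colon\cO_Y\otimes_{V_Y}\Lambda\to R\nu_*\big(\cO^+_{\cU_{Y,L}}/p^r\big).
\]
On a chart, $\phi$ is the composite
\[
\RG(\Delta,B_0/p^r)\to\RG(G\rtimes\Delta,B_0/p^r)\to\RG(G\rtimes\Delta,B_\infty/p^r)\to\RG(\cU_{B,L},\cO^+/p^r).
\]
As a $\Delta$-module, $H^i(G,B_0/p^r)$ is a sum of copies of $B\otimes_{V_Y}\cO_C/p^r(-i)$, and $B$ is flat over $V_Y$. So the first arrow has negligible cone, by Hochschild--Serre and Lemma~\ref{lem:tate}. The second has negligible cone by \eqref{eq:small} with $e=1$, and the third by Lemma~\ref{lem:local}(b). Thus the cone $\cQ$ of $\phi$ is negligible.

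Only the sheaves $\mathcal H^i\cQ$ with $-1\leq i\leq d-1$ contribute to $H^{-1}\big(\RG(Y,\cQ)\otimes^{\mathbf L}_{A/p^r}N\big)$. So a fixed $p^c$ kills this group, and with it the kernel of the second map in
\[
H^0(Y;N)\to H^0\big(\RG(Y,\cO_Y\otimes_{V_Y}\Lambda)\otimes^{\mathbf L}_{A/p^r}N\big)\to H^0(\cU_{Y,L};N).
\]
The first map is injective, since following it by $\Lambda\to\cO_C/p^r$ gives the injection $H^0(Y;N)\to H^0(\overline Y;N)$.
\end{proof}

\section{Singularities over a DVR}

We now dualize the three propositions.

\begin{theorem}\label{thm:uniform}
In Setting~\ref{set:torus}, for every rational $\delta>0$ there is an alteration $Z_\delta$ such that
\[
\tau_Z^{\epsilon+\delta}\subseteq\tau_{Z'}^\epsilon
\]
for all $0\leq\epsilon\leq1$, all $Z$ dominating $Z_\delta$, and all alterations $Z'$.
\end{theorem}

\begin{proof}
Fix a semistable pair $(Y,D)$ dominating $(X,\{pg=0\})$, and take $L$ and $c$ as in Proposition~\ref{prop:bound}. Put $b=c+d+3$. By Artin--Rees there is $r$ with $p^r\omega_R\cap\tau_Y\subseteq p^b\tau_Y$. Let $Z_\delta\to Y$ be given by Proposition~\ref{prop:kill} for $r$ and $\delta/2$. We may enlarge $Z'$ so that it dominates $Y$. We will prove that
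\begin{equation}\label{eq:two}
p^{b-1}\tau_Y\subseteq\tau_{Z'}\qquad\text{and}\qquad\tau_Z^{\epsilon+\delta}\subseteq\tau_{Z'}^\epsilon+p^r\omega_R .
\end{equation}
This suffices. The first inclusion gives $p^b\tau_Y\subseteq\tau_{Z'}^\epsilon$, and since both $\tau_Z^{\epsilon+\delta}$ and $\tau_{Z'}^\epsilon$ lie in $\tau_Y$, the second gives
\[
\tau_Z^{\epsilon+\delta}\subseteq\tau_{Z'}^\epsilon+(p^r\omega_R\cap\tau_Y)=\tau_{Z'}^\epsilon .
\]

By (A2), the inclusions \eqref{eq:two} hold after inverting $p$. So we may check them at a maximal ideal $\m\ni p$ of $A$, where by (A3) we may pass to orthogonals in $H^{d+1}_\m(R)$.

Let $\eta\in\tau_{Z'}^\perp$. By Proposition~\ref{prop:detect}, it has a representative in some $R\otimes_AN$ with $p\eta=0$ in $H^0(\cU_X;N)$. By Lemma~\ref{lem:descent}(c), $p^{d+2}\eta$ vanishes in $H^0(\cU_{X,L};N)$, and hence in $H^0(\cU_{Y,L};N)$. By Proposition~\ref{prop:bound}, $p^{b-1}\eta$ dies on $Y$. This is the first inclusion.

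Let $\eta\in(\tau_{Z'}^\epsilon+p^r\omega_R)^\perp$. Then $p^r\eta=0$, so $\eta$ has a representative in $R\otimes_AN$ with $N=N_{r,s}$ for our fixed $r$. By Proposition~\ref{prop:detect}, after increasing $s$, the class $p^{\epsilon+\delta/2}\eta$ vanishes in $H^0(\cU_X;N)$, and hence in $H^0(\cU_Y;N)$. By the choice of $Z_\delta$, the class $p^{\epsilon+\delta}\eta$ vanishes in $H^0(\overline Z;N)$, and hence in $H^0(Z;N)$. This is the second inclusion.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (a) implies (b) and (c) by (A1) and (A2). It implies (d) by (A1) and Lemma~\ref{lem:completion}. We prove (a) in three steps.

\emph{Step 1: $X$ is as in Setting~\ref{set:torus}.} The $R$-submodules $\tau^\epsilon=\bigcap_Z\tau_Z^\epsilon$ of $\omega_R$ grow as $\epsilon$ decreases. Since $\omega_R$ is Noetherian, there is $0<\epsilon_0\leq1$ such that they have a common value $\tau$ for $0<\epsilon\leq\epsilon_0$. For such $\epsilon$ and all $Z$ dominating $Z_{\epsilon/2}$, Theorem~\ref{thm:uniform} gives
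\[
\tau=\tau^\epsilon\subseteq\tau_Z^\epsilon\subseteq\tau^{\epsilon/2}=\tau .
\]

\emph{Step 2: $V$ is complete.} By (A1), we may assume that $X$ is affine, and then replace it by the normalization of a projective closure. Let $d$ be the relative dimension. By prime avoidance, some ample line bundle has $d+1$ sections with no common zero on the special fibre. They define a finite surjection $X\to\mathbf P^d_V$. At a closed point of $\mathbf P^d_V$, the nonvanishing linear forms over $V/\varpi$ are the complement of a proper subspace, so they contain a basis. Lifting these bases, we cover $\mathbf P^d_V$ by finitely many tori. Step 1 applies to their preimages.

\emph{Step 3: $V$ is arbitrary.} We may assume that $X$ is normal. As $V$ is excellent, $X'=X\otimes_V\widehat V$ is a disjoint union of normal $\widehat V$-varieties. Let $\tau'\subseteq\omega_{X'}$ and $\epsilon_0$ be given by Step 2, and fix $0<\epsilon\leq\epsilon_0$. The base change of an alteration $Z$ of $X$ is a disjoint union of alterations covering the components of $X'$. So $\tau'\subseteq\tau_Z^\epsilon\otimes_V\widehat V$; let $F_Z$ be the quotient. By (A2), for large $Z$ the sheaf $F_Z$ is supported on the special fibre, which $X$ and $X'$ share. Choose such a $Z$ with minimal support.

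Suppose that $x$ is a generic point of this support. The rings $\cO_{X,x}$ and $\cO_{X',x}$ have the same completion $\widehat S$. Applying Lemma~\ref{lem:completion} to each of them gives
\[
\bigcap_{Z_1\to X}\big(\tau_{Z_1}^\epsilon\otimes\widehat S\big)=\tau'\otimes\widehat S .
\]
Since $(F_Z)_x$ has finite length, some $Z_1$ dominating $Z$ has $(F_{Z_1})_x=0$. This contradicts minimality. Hence $\tau_Z^\epsilon\otimes_V\widehat V=\tau'$ for all large $Z$. By faithful flatness, these sheaves $\tau_Z^\epsilon$ depend on neither $Z$ nor $\epsilon$.
\end{proof}

\begin{remark}[Pairs]
Stabilization for a $\mathbf Q$-Cartier $\mathbf Q$-divisor $\Gamma$ on a normal $X$ follows at once. Locally, choose a finite normal cover $X_1\to X$ on which $\Gamma$ becomes the divisor of a rational function $u$. For alterations $Z$ of $X_1$, the image of $p^\epsilon\omega_Z(-f^*\Gamma)$ under the trace is $\Tr_{X_1/X}(u\,\tau_Z^\epsilon)$, with $\tau_Z^\epsilon$ formed on $X_1$. Now apply Theorem A to $X_1$. This covers the log $\mathbf Q$-Gorenstein case.
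\end{remark}

\end{document}
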